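\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}

\title{Marr's Conjecture on Zero Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Marr's conjecture for planar images: a nonnegative function on $\R^2$ with compact support, or with exponential decay, is determined up to a constant factor by the zero crossings of its Laplacian-of-Gaussian transform at any unbounded set of scales. With exponential decay, the statement is false for signed functions on $\R^2$ and for positive functions on $\R^{12}$. In every dimension, the ambiguity is finite dimensional.
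\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real integrable function on $\R^n$, $n\geq 2$, and let $G_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$. The function
\begin{equation}
u_f(x,t)=\Delta (G_t*f)(x)
\end{equation}
solves the heat equation $\pa_t u=\frac12\Delta u$. Let $E_t(f)$ be the set of its zero crossings at time $t$, that is, the set of points in every neighborhood of which $u_f(\cdot,t)$ takes both signs. When $n=2$ and $f\geq 0$ is the intensity of an image, $E_t(f)$ is the set of edges at scale $\sqrt t$ in the theory of Marr and Hildreth \cite{MH80}. Marr \cite{M82} conjectured that the edges at a sequence of scales, for instance a geometric progression, determine the image. A constant factor is of course lost.

Some condition at infinity is needed, since Meyer found periodic counterexamples, see \cite[Chapter 8]{JMR01}. These leave open the case of images of finite extent. The early positive results require more data or special functions. Logan \cite{L77} treated a class of bandpass signals on the line, and Yuille and Poggio \cite{YP85} treated generic signals with polynomial transforms. Curtis, Shitz and Oppenheim \cite{CSO87} assumed that an associated entire function is irreducible. Hummel and Moniot \cite{HM89} used the gradient of $u_f$ along the zero crossings as additional data. The closest work to ours, and the strongest that we know of, is that of Allen and Kon \cite{AK18}. By expanding $u_f$ in the moments of $f$, they proved the conjecture on the line for exponentially decaying functions, and they showed that algebraic decay is not enough there. For $n\geq2$, which includes Marr's own setting, their result is conditional on an unproved statement about the zero sets of the derivatives of $\Delta G_1$.

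There is a parallel question for elliptic equations: how are two solutions with a common nodal set related? See Logunov and Malinnikova \cite{LM15}. F.~Lin and Z.~Lin \cite{LL22} proved that for two such solutions $u$ and $v$, a bound on the frequency of $u$ implies a bound on the frequency of $v$. They applied this bound to the differences $v-cu$, and deduced that an entire harmonic function with the nodal set of a harmonic polynomial is a multiple of that polynomial.

Our argument has two analogous steps, for the heat equation at $t=\infty$. The Harnack chains of \cite{LL22} are not available, because the nodal set is given only at isolated times. We obtain the frequency bound from a blow-down and from the arithmetic of Laguerre polynomials. As a result, the answer depends on the prime factors of the dimension.

\subsection{Main Results}

Let $\mc M$ be the space of real functions $f$ on $\R^n$ with $\int(1+|y|)^k|f|<\infty$ for every $k$. Let $\mc E\subset\mc M$ consist of those with $\int e^{c|y|}|f|<\infty$ for some $c>0$. We fix an unbounded set $T\subset(0,\infty)$ and write
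\begin{equation}
f\prec g \quad\text{if}\quad u_g(\cdot,t)=0 \text{ on } E_t(f) \text{ for every } t\in T.
\end{equation}
This holds if $u_f(\cdot,t)$ and $u_g(\cdot,t)$ have the same zero crossings, or the same zero sets, for $t\in T$. The condition is linear in $g$.

\begin{theorem}\label{Main Plane}
Suppose that $n=2$, $f,g\in\mc E$, $\int f\neq0$ and $f\prec g$. Then $g=cf$ for some $c\in\R$. In particular, two nonzero, nonnegative, compactly supported integrable functions on $\R^2$ with the same zero crossings at an unbounded set of scales are proportional.
\end{theorem}

The role of the frequency is played by
\begin{equation}
N(f)=\inf\Big\{|\beta| \ : \ \int y^\beta f(y)\,dy\neq0\Big\}.
\end{equation}
It measures the decay of $u_f$, since $\sup|u_f(\cdot,t)|$ is comparable to $t^{-(n+2+N(f))/2}$ for large $t$. Our counterpart of \cite[Theorem 1.2]{LL22} holds in every dimension, with no assumption on the sign or the mean.

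\begin{theorem}\label{Main Frequency}
Suppose that $f,g\in\mc E\setminus\{0\}$, $N(f)=m$ and $f\prec g$. Then $N(g)\leq D$ for a constant $D=D(n,m)<\infty$. Consequently, the space $\{g\in\mc E : f\prec g\}$ is finite dimensional, and its elements are determined by their moments of order at most $D$.
\end{theorem}

Uniqueness follows whenever the bound can be improved to $N(g)=N(f)$. Call an integer $d\geq2$ \emph{admissible} if $d\neq4$ and $d$ is a prime power or twice a prime power. All of $2,\dots,11$ except $4$ are admissible.

\begin{theorem}\label{Main Unique}
Suppose that $f,g\in\mc E$, $N(f)=m$, and $\int fY\neq0$ for some homogeneous harmonic polynomial $Y$ of degree $m$. If $n+2m$ is admissible and $f\prec g$, then $g=cf$ for some $c\in\R$.
\end{theorem}

For $m=0$ the moment condition says that $\int f\neq0$. So Theorem \ref{Main Plane} is a special case, and it also holds in $\R^3$ and in every other admissible dimension.

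For compactly supported functions in the plane, there is another criterion, which puts no restriction on $N(f)$. Consider the entire function
\begin{equation}
\Phi_f(w)=w\int_{\R^2}e^{w(y_1+iy_2)}f(y)\,dy .
\end{equation}
It has a simple zero at $w=0$ exactly when $\int f\neq0$. Any other simple zero works as well.

\begin{theorem}\label{Main Compact}
Suppose that $f,g\in L^1(\R^2)$ are real and compactly supported, and that $\Phi_f$ has at least one simple zero in $\C$. If $f\prec g$, then $g=cf$ for some $c\in\R$.
\end{theorem}

If the zero crossings are known at all large scales, then exponential decay can be replaced by decay faster than every power, and this is sharp.

\begin{theorem}\label{Main Decay}
\begin{enumerate}
\item Suppose that $n$ is admissible, $T=(t_0,\infty)$, $f,g\in\mc M$, $\int f\neq0$ and $f\prec g$. Then $g=cf$ for some $c\in\R$.
\item For every $k>2$ there is a smooth positive function $g=O(|x|^{-k})$ on $\R^2$, not a multiple of $G_1$, such that $E_t(g)=E_t(G_1)$ for all $t>0$.
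\end{enumerate}
\end{theorem}

We finish with an example which shows that the conjecture is false in the full class $\mc E$, already in the plane, and that admissibility cannot be dropped. It rests on the factor $\rho-6$ of the Laguerre polynomial $L_4^{(5)}(\rho)$, a known exception in irreducibility theory \cite{FFL08}.

\begin{example}\label{Example}
Let $n+2m=12$, let $Y\neq0$ be a real homogeneous harmonic polynomial of degree $m$, and set
\[
f=Ye^{-|x|^2/2},\qquad g=f+\epsilon\Delta^3f,\qquad 0<\epsilon<1/4032 .
\]
With $\rho=|x|^2/(2+2t)$ we have $G_t*f=Y(1+t)^{-6}e^{-\rho}$. On this function $\Delta=2\pa_t$, and differentiation gives
\begin{align*}
\Delta (G_t*f)&=2(1+t)^{-1}(\rho-6)\,G_t*f,\\
\Delta^3 (G_t*f)&=8(1+t)^{-3}(\rho^3-24\rho^2+168\rho-336)\,G_t*f,\\
\Delta^4 (G_t*f)&=16(1+t)^{-4}(\rho-6)(\rho^3-30\rho^2+252\rho-504)\,G_t*f.
\end{align*}
On $\rho\geq0$, both cubics attain their minima at $\rho=0$. Hence the bracket in
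\[
u_g=\big[1+8\epsilon(1+t)^{-3}(\rho^3-30\rho^2+252\rho-504)\big]\,u_f
\]
is positive. So $u_f$ and $u_g$ have the same sign at every point and every scale, although $f$ and $g$ are not proportional. For $n=2$ one can take $Y=\operatorname{Re}(x_1+ix_2)^5$. For $n=12$ and $Y=1$, both $f$ and $g$ are positive.
\end{example}

\subsection{Structure of the Paper}

Section \ref{Section PRE} contains the blow-down of $u_f$ and a division lemma for its limit. In Section \ref{Section Laguerre}, we study the Laguerre polynomials that vanish at a given point. Theorems \ref{Main Plane}, \ref{Main Frequency} and \ref{Main Unique} are proved in Section \ref{Section Frequency}, and Theorem \ref{Main Compact} in Section \ref{Section Compact}. In Section \ref{Section Single}, we work on one bounded nodal domain and prove Theorem \ref{Main Decay}.

\begin{remark}
We do not decide whether there is a compactly supported signed counterexample in the plane. By Theorem \ref{Main Compact}, it would have mean zero, and $\Phi_f$ would have no simple zero. Nor do we decide whether positive functions with equal zero crossings are proportional in the non-admissible dimensions other than $12$.
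\end{remark}

\section{Preliminaries and Tools}\label{Section PRE}

Write $G=G_1$. For a homogeneous polynomial $p$, the Hermite polynomial $H_p=e^{-\Delta/2}p$ has leading part $p$ and satisfies
\begin{equation}\label{Rodrigues}
p(-\pa)G=H_p\,G .
\end{equation}
If $Y$ is a homogeneous harmonic polynomial of degree $\ell$, then
\begin{equation}\label{Hermite Laguerre}
H_{|x|^{2k}Y}=(-2)^k k!\,L_k^{(\ell+n/2-1)}(|x|^2/2)\,Y,
\end{equation}
where the Laguerre polynomials are given by
\begin{equation}\label{Laguerre}
(-1)^kk!\,L_k^{(\alpha)}(\rho)=\sum_{j=0}^k(-1)^j\binom kj s(s-1)\cdots(s-j+1)\,\rho^{k-j},\qquad s=k+\alpha .
\end{equation}
Formula (\ref{Hermite Laguerre}) follows by iterating $\Delta(|x|^{2k}Y)=4k(k+\ell+n/2-1)|x|^{2k-2}Y$. For $\alpha>-1$, all zeros of $L_k^{(\alpha)}$ are positive, see \cite{S75}.

\subsection{Blow-Down at Infinity}

For $f\in\mc M$ with $N(f)=m<\infty$, define
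\begin{equation}
P_f(x)=\frac1{m!}\int(x\cdot y)^mf(y)\,dy,\qquad p_f=|x|^2P_f .
\end{equation}
These are nonzero homogeneous polynomials of degrees $m$ and $m+2$. The next lemma gives the leading term of the moment expansion used in \cite{AK18}.

\begin{lemma}\label{Blow Down}
Let $f\in\mc M$. If $N(f)=m<\infty$, then
\begin{equation}
t^{(n+2+m)/2}\,u_f(\sqrt t\,x,t)\to H_{p_f}(x)\,G(x)\quad\text{in } C^1(\R^n) \text{ as } t\to\infty .
\end{equation}
If $N(f)=\infty$, then $\sup|u_f(\cdot,t)|=O(t^{-k})$ for every $k$. If $N(f)=\infty$ and $f\in\mc E$, then $f=0$.
\end{lemma}

\begin{proof}
With $\epsilon=t^{-1/2}$ we have
\begin{equation}\label{Rescaled}
t^{(n+2)/2}\,u_f(\sqrt t\,x,t)=\int(\Delta G)(x-\epsilon y)f(y)\,dy .
\end{equation}
All derivatives of $G$ are bounded. So the right side is a smooth function of $(x,\epsilon)\in\R^n\times\R$, and each of its derivatives is bounded. The first two claims follow from Taylor's formula in $\epsilon$ and (\ref{Rodrigues}). If $f\in\mc E$, its Fourier transform is real analytic on $\R^n$, and this gives the last claim.
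\end{proof}

\subsection{A Division Lemma}

We use the sign change criterion from real algebraic geometry \cite[Theorem 4.5.1]{BCR98}: if an irreducible $q\in\R[x]$ changes sign on $\R^n$, then it divides every polynomial that vanishes on its real zero set. The first step below is the orthogonality argument of Brelot and Choquet \cite{BC55} for harmonic polynomials.

\begin{lemma}\label{Division}
Let $f\in\mc M$ with $N(f)<\infty$. For $t\in T$, let $R_t$ be a real function on $\R^n$ which vanishes on $t^{-1/2}E_t(f)$. Suppose that $R_t$ converges locally uniformly to a polynomial $Q$ as $t\to\infty$ in $T$. Then $H_{p_f}$ divides $Q$.

In particular, if $g\in\mc M$, $N(g)<\infty$ and $f\prec g$, then $H_{p_f}$ divides $H_{p_g}$.
\end{lemma}

\begin{proof}
Put $H=H_{p_f}$. By (\ref{Rodrigues}) and integration by parts, $\int HqG=0$ for every polynomial $q$ with $\deg q<\deg H$. Let $H_0$ be the product of the distinct real irreducible factors of $H$ that change sign and have odd multiplicity. Then $HH_0$ does not change sign, so $\int HH_0G\neq0$ and $\deg H_0=\deg H$. Thus $H$ is a product of distinct irreducible factors, each of which changes sign.

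Suppose that $H(x_0)=0$ and $\nabla H(x_0)\neq0$. By Lemma \ref{Blow Down}, for large $t$ the function $u_f(\sqrt t\,\cdot,t)$ has a zero $x_t$ with nonzero gradient, and $x_t\to x_0$. Then $\sqrt t\,x_t\in E_t(f)$, so $Q(x_0)=\lim R_t(x_t)=0$.

Hence each $Q\,\pa_iH$ vanishes on the real zero set of $H$, and so it is divisible by every irreducible factor $q$ of $H$. Since $q$ is a simple factor, it does not divide $\pa_iH$ when $\pa_iq\neq0$. Therefore $q$ divides $Q$, and so does $H$.

For the last statement, take $R_t(x)=t^{(n+2+N(g))/2}u_g(\sqrt t\,x,t)/G(x)$.
\end{proof}

\section{Laguerre Polynomials with a Common Zero}\label{Section Laguerre}

In this section $d\geq2$ is an integer and $a>0$. We study the pairs of integers $k\geq1$, $\ell\geq0$ for which
\begin{equation}\label{Resonance}
L_k^{(\alpha)}(a)=0,\qquad \alpha=\ell+d/2-1 .
\end{equation}
Let $\delta=1$ if $d$ is even and $\delta=2$ if $d$ is odd, and put
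\[
A=\delta a,\qquad S=\delta(k+\alpha).
\]
Then $S$ is a positive integer, and it is coprime to $S-\delta$. By (\ref{Laguerre}), equation (\ref{Resonance}) reads
\begin{equation}\label{Integral Form}
\sum_{j=0}^k(-1)^j\binom kj S(S-\delta)\cdots\big(S-(j-1)\delta\big)\,A^{k-j}=0 .
\end{equation}
So $A$ is an algebraic integer. Reducing (\ref{Integral Form}) modulo $S$ and modulo $S-\delta$, we get
\begin{equation}\label{Congruences}
S\mid A^k,\qquad (S-\delta)\mid A^{k-1}(A-\delta k)
\end{equation}
in the ring of integers of $\mathbb Q(A)$.

\begin{lemma}\label{Prime Power}
If $d$ is admissible and $a=d/2$, then the only solution of (\ref{Resonance}) is $(k,\ell)=(1,0)$.
\end{lemma}

\begin{proof}
The zero of $L_1^{(\alpha)}$ is $\ell+d/2$, so $k=1$ forces $\ell=0$. Suppose that $k\geq2$. Here $A$ is a positive integer, and
\[
S=A+\delta(k+\ell-1)\geq2 .
\]
If $d=2$, then $A=1$, which contradicts $S\mid A^k$.

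For the other admissible $d$, we have $A\geq3$ and $A$ is a power of a prime $q$. By (\ref{Congruences}), $S$ is a power of $q$. So $S-\delta$ is coprime to $A$, and it divides $A-\delta k$. On the other hand, since $A>\delta$ and $\delta k>\delta$,
\[
S-\delta\geq A+\delta k-2\delta>|A-\delta k| .
\]
Hence $A=\delta k$. If $\delta=2$, this is impossible because $A=d$ is odd. Thus $\delta=1$, $k=A\geq3$ and $S\geq2A-1\geq5$.

Now reduce (\ref{Integral Form}) modulo $S-2$. The terms with $j\geq3$ drop out, and we obtain
\[
0\equiv A^{k-2}\big(A^2-2kA+k(k-1)\big)=-A^{k-1}\pmod{S-2}.
\]
So $S$ and $S-2$ are both powers of $q$. This is impossible for $S\geq5$.
\end{proof}

The value $d=4$ has to be excluded, since $2L_2^{(2)}(\rho)=(\rho-2)(\rho-6)$.

For general $a$ we use a consequence of the $p$-adic Thue--Siegel--Roth theorem, see \cite[Theorem 2.1]{BEG18}. Let $\mc P$ be a finite set of primes, and let $[z]_{\mc P}$ be the largest divisor of a nonzero integer $z$ that is composed of primes from $\mc P$. If $q\in\mathbb Z[X]$ has degree $\nu\geq2$ and no multiple roots, then for every $\eta>0$,
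\begin{equation}\label{Ridout}
[q(z)]_{\mc P}\leq C(q,\mc P,\eta)\,|q(z)|^{1/\nu+\eta}\qquad\text{for all } z\in\mathbb Z \text{ with } q(z)\neq0 .
\end{equation}
This result is needed only for Theorem \ref{Main Frequency}.

\begin{lemma}\label{Finiteness}
For every $d\geq2$ and $a>0$, equation (\ref{Resonance}) has finitely many solutions $(k,\ell)$.
\end{lemma}

\begin{proof}
It is enough to bound $S$. We may assume that $A$ is an algebraic integer and that $S>\delta$. The constants below depend only on $a$ and $d$.

First we bound $\alpha$ in terms of $S$. By the three-term recurrence \cite{S75}, the zeros of $L_k^{(\alpha)}$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2i+\alpha+1$, $0\leq i<k$, and off-diagonal entries $b_i=\sqrt{i(i+\alpha)}$, $1\leq i<k$. For $0\leq i<k$,
\begin{align*}
2i+\alpha+1-b_i-b_{i+1}&=\tfrac12\big(\sqrt{i+\alpha}-\sqrt i\,\big)^2+\tfrac12\big(\sqrt{i+1+\alpha}-\sqrt{i+1}\,\big)^2\\
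&\geq\big(\sqrt{k+\alpha}-\sqrt k\,\big)^2\geq\frac{\alpha^2}{4(k+\alpha)} .
\end{align*}
By Gershgorin's theorem, $a$ is at least the last quantity. Hence $\alpha\leq C\sqrt S$.

Let $\mc P$ be the set of primes dividing the norm of $A$. Taking norms in $S\mid A^k$ shows that $[S]_{\mc P}=S$. Write $S-\delta=[S-\delta]_{\mc P}\cdot J$. The integer $J$ is coprime to the norm of $A$, so $A$ is invertible modulo $J$. By (\ref{Congruences}), $J$ divides $A-\delta k$, and therefore it divides
\[
B=(A-\delta k)+(S-\delta)=A+\delta(\alpha-1).
\]
If $B=0$, then $\alpha<1$, so $(\delta,\alpha)$ is $(1,0)$ or $(2,\frac12)$. In both cases $A=1$ and hence $S=1$, which we have excluded. So $B\neq0$. All conjugates of $B$ are at most $C\sqrt S$ in modulus, and taking norms gives $J\leq C\sqrt S$. Consequently
\[
[S(S-\delta)]_{\mc P}=S(S-\delta)/J\geq c\,S^{3/2}.
\]
By (\ref{Ridout}) with $q=X(X-\delta)$ and $\eta=1/8$, the left side is at most $CS^{5/4}$. Thus $S$ is bounded.
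\end{proof}

\section{Frequency Bound and Uniqueness}\label{Section Frequency}

The zero set of $H_{p_f}$ can be complicated, and in general it contains no sphere. However, $p_f$ always has the factor $|x|^2$. This allows us to replace $H_{p_f}$ by a polynomial that does vanish on a sphere, while keeping the divisibility.

\begin{lemma}\label{Reduction}
Let $p=|x|^{2\kappa}p_1$, where $\kappa\geq1$ and $p_1$ is homogeneous of degree $r$ and not divisible by $|x|^2$. Let $a$ be a zero of $L_\kappa^{(r+n/2-1)}$. Suppose that $q\neq0$ is homogeneous and that $H_p$ divides $H_q$. Then there are integers $k\geq1$ and $\ell\geq r$ such that
\begin{equation}
\deg q=2k+\ell,\qquad L_k^{(\ell+n/2-1)}(a)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $|x|^2=x\cdot x$ is square-free in $\C[x]$. By the Nullstellensatz, there is $\zeta\in\C^n\setminus\{0\}$ with $\zeta\cdot\zeta=0$ and $p_1(\zeta)\neq0$. The real and imaginary parts of $\zeta$ are orthogonal and have equal length. After scaling $\zeta$ and making a real orthogonal change of variables, we may assume that $\zeta=\frac12(1,-i,0,\dots,0)$.

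We use the variables $w=x_1+ix_2$, $z=x_1-ix_2$ and $x'=(x_3,\dots,x_n)$. Give the monomial $w^{j_1}z^{j_2}(x')^\beta$ the weight $j_1-j_2$. For a polynomial $R\neq0$, let $R^*$ be its component of highest weight. Then $(R_1R_2)^*=R_1^*R_2^*$. The operator $\Delta=4\pa_w\pa_z+\Delta_{x'}$ preserves weights and $e^{-\Delta/2}$ is injective, so $(H_R)^*=H_{R^*}$ for homogeneous $R$. It follows that $H_{p^*}$ divides $H_{q^*}$.

The coefficient of $w^r$ in $p_1$ is $p_1(\zeta)$, and all other monomials of degree $r$ have smaller weight. Since $|x|^2$ has weight zero, $p^*=p_1(\zeta)|x|^{2\kappa}w^r$. As $w^r$ is harmonic, (\ref{Hermite Laguerre}) shows that
\begin{equation}\label{Model Division}
w^r\,L_\kappa^{(r+n/2-1)}(|x|^2/2)\quad\text{divides}\quad H_{q^*}.
\end{equation}

Write $q^*=\sum_{2k+\ell=\deg q}|x|^{2k}Y_\ell$, where $Y_\ell$ is a complex homogeneous harmonic polynomial of degree $\ell$. Then
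\[
H_{q^*}=\sum_{2k+\ell=\deg q}(-2)^kk!\,L_k^{(\ell+n/2-1)}(|x|^2/2)\,Y_\ell .
\]
Take the smallest $\ell$ with $Y_\ell\neq0$, and the corresponding $k$. Since Laguerre polynomials do not vanish at $0$, the polynomial $H_{q^*}$ vanishes at the origin to order exactly $\ell$. So $\ell\geq r$ by (\ref{Model Division}). Also by (\ref{Model Division}), $H_{q^*}$ vanishes on the real sphere $|x|^2=2a$. Spherical harmonics of different degrees are orthogonal on this sphere, so $L_k^{(\ell+n/2-1)}(a)=0$. In particular $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Frequency}]
By Lemma \ref{Blow Down}, $N(f)$ and $N(g)$ are finite. By Lemma \ref{Division}, $H_{p_f}$ divides $H_{p_g}$. Write $p_f=|x|^{2\kappa}p_1$ as in Lemma \ref{Reduction}, and let $a$ be the smallest zero of $L_\kappa^{(r+n/2-1)}$. Since $2\kappa+r=m+2$, the number $a$ lies in a finite set that depends only on $n$ and $m$. Lemma \ref{Reduction} gives $N(g)+2=2k+\ell$ for a solution $(k,\ell)$ of (\ref{Resonance}) with $d=n$. By Lemma \ref{Finiteness}, $N(g)\leq D(n,m)$.

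Thus the linear map that sends $g$ to its moments of order at most $D$ is injective on $\{g\in\mc E:f\prec g\}$.
\end{proof}

Next we prove the sharp frequency bound and apply it to a difference (compare \cite{LL22}). We state the result in $\mc M$ for later use.

\begin{theorem}\label{All Moments}
Suppose that $f,g\in\mc M$, $N(f)=m$, and $\int fY\neq0$ for some homogeneous harmonic polynomial $Y$ of degree $m$. If $n+2m$ is admissible and $f\prec g$, then $N(g-cf)=\infty$ for some $c\in\R$.
\end{theorem}

\begin{proof}
We have $Y(\pa)P_f=\int fY\neq0$. On the other hand, $Y(\pa)(|x|^2R)=(\Delta Y)(\pa)R=0$ for every homogeneous $R$ of degree $m-2$. So $P_f$ is not divisible by $|x|^2$, and Lemma \ref{Reduction} applies to $p_f$ with $\kappa=1$, $r=m$ and $a=m+n/2$.

Let $h\in\mc M$ satisfy $f\prec h$ and $N(h)<\infty$. By Lemmas \ref{Division} and \ref{Reduction}, $N(h)+2=2k+\ell$, where $\ell\geq m$ and $(k,\ell-m)$ solves (\ref{Resonance}) with $d=n+2m$ and $a=d/2$. By Lemma \ref{Prime Power}, $k=1$ and $\ell=m$. We have shown that
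\begin{equation}\label{Dichotomy}
h\in\mc M,\ f\prec h\quad\Longrightarrow\quad N(h)=m\ \text{ or }\ N(h)=\infty .
\end{equation}

If $N(g)=\infty$, take $c=0$. Otherwise $N(g)=m$. Then $H_{p_f}$ divides $H_{p_g}$ and has the same degree, so $P_g=cP_f$ for some $c\in\R$. The function $h=g-cf$ satisfies $f\prec h$ and $N(h)>m$. By (\ref{Dichotomy}), $N(h)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main Unique} and \ref{Main Plane}]
By Theorem \ref{All Moments}, $N(g-cf)=\infty$ for some $c$. Since $g-cf\in\mc E$, Lemma \ref{Blow Down} gives $g=cf$. Theorem \ref{Main Plane} is the case $n=2$, $m=0$, $Y=1$.
\end{proof}

\begin{remark}
Finitely many scales $t_1,\dots,t_J$ are not enough. Let $f=G$, so that $E_t(f)$ is the sphere $|x|^2=n(1+t)$. By solving $J$ linear equations, we find a radial $h\in C_c^\infty\setminus\{0\}$ such that $u_h(\cdot,t_j)$ vanishes on $E_{t_j}(f)$ for each $j$. The ratios $u_h(\cdot,t_j)/u_f(\cdot,t_j)$ extend continuously to $\R^n$ and tend to zero at infinity. So for small $\epsilon$, the function $f+\epsilon h$ is positive and has the same zero crossings as $f$ at these scales.
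\end{remark}

\section{Ratios of Solutions with Compactly Supported Data}\label{Section Compact}

In this section, $n=2$ and all data have compact support. The function
\begin{equation}
F_f(\xi,\tau)=\int f(y)\,\Delta_y\big(e^{\xi\cdot y-\tau|y|^2/2}\big)\,dy
\end{equation}
is entire on $\C^2\times\C$, and it satisfies
\begin{gather}
u_f(x,t)=G_t(x)\,F_f(x/t,1/t),\label{Appell}\\
\pa_\tau F_f=-\tfrac12\Delta_\xi F_f,\qquad F_f(\xi,0)=(\xi\cdot\xi)\int e^{\xi\cdot y}f(y)\,dy.\label{Backward}
\end{gather}
We first show that the ratio $u_g/u_f$ has a full expansion at infinity.

\begin{lemma}\label{Formal Ratio}
If $f\neq0$ and $f\prec g$, then $F_g=F_fW$ for a formal power series $W\in\R[[\xi,\tau]]$.
\end{lemma}

\begin{proof}
Give $\xi_1,\xi_2$ parabolic degree $1$ and $\tau$ parabolic degree $2$. Setting $\tau=1$ identifies the parabolically homogeneous polynomials of degree $M$ with the polynomials in $\xi$ of degree at most $M$ and parity $(-1)^M$. Let $m=N(f)$. By (\ref{Backward}), the lowest part of $F_f$ is $F^0=e^{-\tau\Delta/2}p_f$. It has degree $m+2$, and $F^0(\cdot,1)=H_{p_f}$.

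Let $W_1$ be a real polynomial, and suppose that $R=F_g-F_fW_1$ is not zero. Let $R^0$ be its lowest part, of degree $M$. By (\ref{Appell}), for $t\in T$ the function $t^{M/2}R(x/\sqrt t,1/t)$ vanishes on $t^{-1/2}E_t(f)$. It converges locally uniformly to $R^0(x,1)$. By Lemma \ref{Division}, $R^0(\cdot,1)=H_{p_f}Q$ for a polynomial $Q$. This $Q$ has degree at most $M-m-2$ and parity $(-1)^{M-m-2}$. Hence $R^0=F^0W_2$, where $W_2$ is parabolically homogeneous of degree $M-m-2$.

Replacing $W_1$ by $W_1+W_2$ raises $M$ or makes $R$ vanish. We start from $W_1=0$ and iterate.
\end{proof}

So far we have used only the behavior of $F_f$ at the origin. By (\ref{Backward}), $F_f$ also vanishes on the complex lines $\{\tau=0,\ \xi\cdot\xi=0\}$. We now expand along one of them.

\begin{proof}[Proof of Theorem \ref{Main Compact}]
Put $w=(\xi_1-i\xi_2)/2$ and $z=(\xi_1+i\xi_2)/2$. Then
\[
\xi\cdot y=w(y_1+iy_2)+z(y_1-iy_2),\qquad \xi\cdot\xi=4wz,\qquad \Delta_\xi=\pa_w\pa_z .
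\]
Let $h\neq0$ be compactly supported with $f\prec h$, and write $F_h(\xi,0)=\sum_{k\geq1}z^k\psi_k(w)$. The functions $\psi_k$ are entire and not all zero, and $\psi_1=4\Phi_h$. By (\ref{Backward}),
\begin{equation}\label{Line Expansion}
F_h=\sum_{k\geq1}\Big(z-\frac\tau2\pa_w\Big)^k\psi_k(w),
\end{equation}
and the $k$-th term is homogeneous of degree $k$ in $(z,\tau)$. Let $k$ be the first index with $\psi_k\neq0$, and write $\psi=\psi_k$ and $\Phi=\Phi_f$.

The first term in the expansion (\ref{Line Expansion}) of $F_f$ is $4z\Phi-2\tau\Phi'$, which is not zero. By Lemma \ref{Formal Ratio}, it divides $(z-\frac\tau2\pa_w)^k\psi$ in $\C[[w]][z,\tau]$. Substituting $z=\Phi'$ and $\tau=2\Phi$ in the expanded polynomial, we obtain
\begin{equation}\label{ODE}
\sum_{j=0}^k(-1)^j\binom kj(\Phi')^{k-j}\,\Phi^j\,\psi^{(j)}=0 .
\end{equation}
This is an identity between the Taylor series of entire functions, so it holds on all of $\C$.

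Let $w_0$ be a simple zero of $\Phi$, and let $s\geq0$ be the order of vanishing of $\psi$ at $w_0$. The coefficient of $(w-w_0)^s$ in (\ref{ODE}) gives
\[
0=\sum_{j=0}^k(-1)^j\binom kj s(s-1)\cdots(s-j+1)=\sum_{j=0}^k(-1)^j\binom sj k(k-1)\cdots(k-j+1).
\]
The last sum is congruent to $1$ modulo $k$. Hence $k=1$, and (\ref{ODE}) becomes $\Phi'\psi=\Phi\psi'$. We have shown that $\Phi_h$ is a nonzero constant multiple of $\Phi_f$.

The argument also applies to complex valued $h\neq0$ whose real and imaginary parts satisfy $f\prec\operatorname{Re}h$ and $f\prec\operatorname{Im}h$, because the conclusion of Lemma \ref{Formal Ratio} extends by linearity. Now suppose that $g\neq0$. Then $\Phi_g=c\,\Phi_f$ for some $c\in\C$. The function $h=g-cf$ has $\Phi_h=0$, so $h=0$. Finally, $c$ is real because $f$ and $g$ are.
\end{proof}

\section{Analysis on the Bounded Nodal Domain}\label{Section Single}

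If $\int f\neq0$, then for large $t$ the function $u_f(\cdot,t)$ has a nodal domain which, after scaling by $t^{-1/2}$, is close to the ball $B=\{|x|<\sqrt n\}$. When all large scales are observed, $u_g$ solves a Dirichlet problem on this domain.

\subsection{Frequency Bound on the Nodal Domain}

The following lemma replaces the use of exponential decay. The computation is the logarithmic convexity argument of Agmon and Nirenberg \cite{AN67}.

\begin{lemma}\label{Finite Frequency}
Suppose that $T=(t_0,\infty)$, $f,h\in\mc M$, $\int f\neq0$ and $f\prec h$. If $h\neq0$, then $N(h)<\infty$.
\end{lemma}

\begin{proof}
The right side of (\ref{Rescaled}) is smooth in $(x,\epsilon)$, and at $\epsilon=0$ it equals $(\int f)(|x|^2-n)G$. By the implicit function theorem, for small $\epsilon$ it vanishes, with nonzero gradient, on a radial graph over $\pa B$ that depends smoothly on $\epsilon$. Choose diffeomorphisms $\Psi_\epsilon$ of $\R^n$, smooth in $(x,\epsilon)$, which map $\pa B$ onto these graphs and satisfy $\Psi_0=\mathrm{id}$.

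The function $V(x,s)=u_h(e^sx,e^{2s})$ solves $\pa_sV=\Delta V+x\cdot\nabla V$. Set $W(x,s)=V(\Psi_{e^{-s}}(x),s)$ on $\overline B\times[s_0,\infty)$, with $s_0$ large. Then $W$ is smooth, $W=0$ on $\pa B$, and
\[
\pa_sW=-LW+b\cdot\nabla W,\qquad LW=-\omega^{-1}\operatorname{div}(\omega A\nabla W),\qquad\omega=e^{|x|^2/2}.
\]
Here the symmetric matrix $A$ and the vector $b$ are smooth functions of $x$ and $\epsilon=e^{-s}$, with $A=\mathrm I$ and $b=0$ at $\epsilon=0$. So $|A-\mathrm I|+|\pa_sA|+|b|\leq Ce^{-s}$.

We use the inner product of $L^2(B,\omega\,dx)$, and define
\[
I(s)=\|W\|^2,\qquad \mc N(s)=\frac{\langle LW,W\rangle}{I(s)}=\frac1{I(s)}\int_B\omega\,A\nabla W\cdot\nabla W .
\]
Since $h\neq0$, the Fourier transform shows that $u_h(\cdot,t)\not\equiv0$. This function is real analytic, so $I(s)>0$ for all $s\geq s_0$. Put $Z=LW-\mc NW$, which is orthogonal to $W$. Then
\begin{align*}
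I\mc N'&=\int_B\omega\,(\pa_sA)\nabla W\cdot\nabla W+2\langle\pa_sW,Z\rangle\\
&\leq Ce^{-s}I\mc N-2\|Z\|^2+2\langle b\cdot\nabla W,Z\rangle\\
&\leq Ce^{-s}I\mc N+\tfrac12\|b\cdot\nabla W\|^2\leq C'e^{-s}I\mc N .
\end{align*}
Hence $\mc N$ is bounded on $[s_0,\infty)$. It follows that $(\log I)'\geq-2\mc N-C\sqrt{\mc N}$ is bounded below, so $I(s)\geq ce^{-Cs}$. Thus $\sup|u_h(\cdot,t)|$ is bounded below by a power of $t$, and $N(h)<\infty$ by Lemma \ref{Blow Down}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Decay} (1)]
By Theorem \ref{All Moments} with $m=0$, there is a $c$ such that $h=g-cf$ has $N(h)=\infty$. Since $f\prec h$, Lemma \ref{Finite Frequency} gives $h=0$.
\end{proof}

\subsection{Data with Algebraic Decay}

The higher Dirichlet modes of $B$ also extend to solutions on the whole space, but in the plane they have algebraic tails. This gives a planar counterpart, with positive functions, of the one dimensional counterexample in \cite{AK18}.

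\begin{proof}[Proof of Theorem \ref{Main Decay} (2)]
Let $\varphi_\gamma(\rho)={}_1F_1(\gamma;1;-\rho)$. This is the solution of
\begin{equation}\label{Kummer}
\rho\varphi''+(1+\rho)\varphi'+\gamma\varphi=0,\qquad\varphi(0)=1,
\end{equation}
that is regular at $0$. We use three standard properties of Kummer's function \cite[Chapter 13]{NIST}. First, $\gamma\varphi_\gamma+\rho\varphi_\gamma'=\gamma\varphi_{\gamma+1}$. Second, $\varphi_{j+1}=e^{-\rho}L_j^{(0)}(\rho)$ for integers $j\geq0$. Third, $\varphi_\gamma(\rho)\sim\rho^{-\gamma}/\Gamma(1-\gamma)$ as $\rho\to\infty$ when $\gamma$ is not an integer.

By (\ref{Kummer}) and the first property, $U_\gamma(x,t)=t^{-\gamma}\varphi_\gamma(|x|^2/2t)$ satisfies
\[
\Delta U_\gamma=2\pa_tU_\gamma=-2\gamma\,U_{\gamma+1}\quad\text{on }\R^2\times(0,\infty).
\]
Also by (\ref{Kummer}), $\varphi_{\gamma+1}(1)=0$ exactly when $2(\gamma+1)$ is a radial Dirichlet eigenvalue of $-\Delta-x\cdot\nabla$ on $B$. These eigenvalues are unbounded, so we can choose such a $\gamma$ with $\gamma>k$. By the second property and Lemma \ref{Prime Power} with $d=2$, this $\gamma$ is not an integer. Set
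\[
f=U_1(\cdot,1)=2\pi G,\qquad g=f+\epsilon\,\Gamma(1-\gamma)\,U_\gamma(\cdot,1).
\]
Then $g=O(|x|^{-2\gamma})$, and $g$ is not a multiple of $f$ for $\epsilon>0$. By uniqueness for bounded solutions of the heat equation, $G_t*U_\gamma(\cdot,1)=U_\gamma(\cdot,1+t)$. Therefore
\[
g=\big[1+\epsilon\,q_0(|x|^2/2)\big]f,\qquad u_g=\Big[1+\epsilon(1+t)^{1-\gamma}\,q_1\Big(\frac{|x|^2}{2+2t}\Big)\Big]u_f,
\]
where
\[
q_0(\rho)=\Gamma(1-\gamma)\,e^\rho\varphi_\gamma(\rho),\qquad q_1(\rho)=\gamma\,\Gamma(1-\gamma)\,\frac{e^\rho\varphi_{\gamma+1}(\rho)}{1-\rho}.
\]
Both functions are continuous on $[0,\infty)$, because $\varphi_{\gamma+1}(1)=0$. As $\rho\to\infty$, we have $q_0\sim e^\rho\rho^{-\gamma}$ and $q_1\sim\gamma^2e^\rho\rho^{-\gamma-2}$. So both are bounded below. For small $\epsilon>0$, the two brackets are then positive for all $x$ and all $t>0$, which proves the statement.
\end{proof}

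\end{document}
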